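\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{NB}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\hol}{\mathfrak{hol}^{\nabla}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lin}{\mathrm{span}}
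\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}\limits_{X,Y,Z}}

\begin{document}

\title[Naturally reductive spaces in dimensions $n\le 6$]{A short proof of the
classification of naturally reductive homogeneous spaces in dimensions $n\le 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Agricola--Ferreira--Friedrich classification of
naturally reductive spaces of dimension at most $6$. In dimension $6$, the square
of a parallel skew torsion form acts on spinors as a Hermitian $4\x4$ matrix. By
the Bianchi identity, this matrix has at most one simple eigenvalue. Three
patterns of multiplicities remain, and they determine the normal form and the
isotropy algebra of the torsion. The transitive groups are then read off from the
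signs of two curvatures or from the roots of a quadratic polynomial. We also show
that two of the original statements need parallel curvature as a hypothesis.
\end{abstract}
\maketitle

\section{Introduction and summary}

\'Elie Cartan's symmetric spaces are characterised locally by the fact that their
Levi-Civita connection has parallel curvature. Naturally reductive spaces appear
when a totally skew-symmetric torsion is admitted. A $3$-form $T$ on a Riemannian
manifold $(M,g)$ defines the metric connection $\nabla=\nabla^g+\frac12T$, whose
curvature we denote by $\kr$. One says that $(M,g,T)$ has \emph{parallel skew
torsion} if $\nabla T=0$, and that it is \emph{naturally reductive} if in addition
$\nabla\kr=0$. \emph{All manifolds in this paper are connected, complete and simply
connected.} The definition then agrees with the traditional one through reductive
decompositions \cite{AS,TV}.

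These spaces were classified by Tricerri and Vanhecke in dimension $3$ \cite{TV},
and by Kowalski and Vanhecke in dimensions $4$ and $5$ \cite{KV83,KV85}. Agricola,
Ferreira and Friedrich \cite{AFF} reproved those results and settled dimension $6$.
They organised the problem by the $4$-form
$\sigma_T=\frac12\sum_i(e_i\hook T)\wedge(e_i\hook T)$, and named the ranks
$0,2,4,6$ of $*\sigma_T$ cases A, B, C, D. To state the outcome, let $H^3,H^5$ be the
Heisenberg groups, and let $G(\kappa)$ be $\SU(2)$, $H^3$ or $\widetilde{\SL}(2,\R)$
according as $\kappa>0$, $\kappa=0$ or $\kappa<0$.

\begin{thm}[\cite{AFF}]\label{main}
A naturally reductive space of dimension at most $6$ is the product of a symmetric
space with $T=0$ (possibly a point) and of at most two of the following spaces,
where groups carry suitable left-invariant metrics:
\begin{itemize}
\item in dimension $3$, a space form or a group $G(\kappa)$;
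\item in dimension $5$, the group $H^5$, a quotient $(G(\kappa_1)\x G(\kappa_2))/L$
with $\dim L=1$, $\SU(3)/\SU(2)$ or $\widetilde{\SU}(2,1)/\SU(2)$;
\item in dimension $6$ with $\rk(*\sigma_T)=2$, a group $G(\kappa_1)\x G(\kappa_2)$;
\item in dimension $6$ with $\rk(*\sigma_T)=6$, one of the nearly K\"ahler manifolds
$S^6$, $S^3\x S^3$, $\CP^3$, $F(1,2)$, one of the groups $S^3\x S^3$, $\SL(2,\C)$,
$S^3\ltimes\R^3$, $S^3\x\R^3$, or the free $2$-step nilpotent Lie group on three
generators.
\end{itemize}
Suppose only that $(M^6,g,T)$ has parallel skew torsion and that $X\hook T\ne0$ for
$X\neq0$. Then $\rk(*\sigma_T)\ne4$. If the rank is $0$, then $M$ is a product of two
$3$-manifolds. If it is $6$, then $*\sigma_T$ is proportional to the K\"ahler form of a
$\nabla$-parallel almost Hermitian structure of class
$\mathcal W_1\oplus\mathcal W_3$, and either this structure is nearly K\"ahler, or $M$ is
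naturally reductive with holonomy algebra $\so(3)$.
\end{thm}

Our purpose is to prove this theorem by simpler means. We also determine the
torsion and curvature tensors, and the parameter values that are realised.

In dimension $6$, the proof in \cite{AFF} treats case A with the skew holonomy
theorem \cite{OR}. It excludes case C, and unequal eigenvalues in case D, by a long
discussion of subalgebras of $\so(4)$. Case D then needs the twistor theorem of
\cite{BM}, results of \cite{AFS} on almost Hermitian manifolds, and Butruille's
classification \cite{Bu}. Storm later found a method for all dimensions
\cite{St1,St2,St3}; it assumes $\nabla\kr=0$ and combines a general structure
theorem with an enumeration of pairs of Lie algebras. Structure theorems for
parallel skew torsion were obtained in \cite{CMS,MS24}, and for $\sigma_T=0$ in
\cite{MS26}. None of these results is used below.

The argument runs as follows. In dimension $6$, the Clifford square $T^2$ is a
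Hermitian endomorphism of the spin module $\C^4$. The holonomy algebra annihilates
any eigenspinor whose eigenvalue is simple, and the Bianchi identity then
prescribes this eigenvalue. So at most one eigenvalue is simple, and the
multiplicities are $4$, $2+2$ or $1+3$. These are the cases A, B and D
(Section~\ref{sec.spec}). One computation, in Section~\ref{sec.ab}, produces the
groups $G(\kappa)$ in dimensions $3$, $5$ and $6$ at once. For holonomy $\so(3)$ in
case D, the transitive Lie algebra is $\so(3)\ox\R[t]/(tQ)$ with $Q$ quadratic, and
the five groups correspond to the five positions of the roots of $Q$.

Several ingredients are known. The Clifford form of the Bianchi identity goes back
to Kostant \cite{Ko} and is a basic tool in \cite{AFF}. That $T^2$ has a prescribed
value on $\nabla$-parallel spinors is known from \cite{FI,AF}. The orthogonal normal
form of a general $3$-form on $\R^6$ appears in \cite{Wi,Zh}, and Zhang \cite{Zh}
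obtains it from the real spin module, as we do. What we add is the multiplicity
count, its use to find $T$ and its isotropy algebra, and the description of case D
by a polynomial.

One correction is necessary. In the arXiv text of \cite{AFF}, to which we refer
throughout, the spaces of case B in dimension $6$ and of case B.1 in dimension $5$
are said to be naturally reductive as soon as $\nabla T=0$. This is false, as
Section~\ref{sec.exa} shows. The list of naturally reductive spaces is not affected.

\section{Metric connections with skew torsion}

We identify vectors with $1$-forms, and $2$-forms with skew endomorphisms by
$A(X,Y)=\langle AX,Y\rangle$. We write $e_{ij\dots}=e_i\wedge e_j\wedge\cdots$ and
$T_X=X\hook T$. Let $\iso(T)$ be the Lie algebra of skew endomorphisms that
annihilate $T$.

Assume $\nabla T=0$. The holonomy algebra $\hol$ lies in $\iso(T)$, so tensors and
subspaces invariant under $\iso(T)$ extend to parallel ones. We use the standard
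facts that $\kr$ is a symmetric endomorphism of $\Lambda^2$ and that
\begin{equation}\label{standard}
\cyc\langle\kr(X,Y)Z,W\rangle=\sigma_T(X,Y,Z,W),\qquad dT=2\sigma_T ,
\end{equation}
see \cite{FI,Ag}. Since $\kr$ takes values in $\hol$, at each point we can write
$\kr=\sum_a r_aA_a\ox A_a$ with $r_a\in\R$ and $A_a\in\hol$. The Bianchi identity in
\eqref{standard} becomes
\begin{equation}\label{bianchi}
\sum_a r_a\,A_a\wedge A_a=2\sigma_T .
\end{equation}
If also $\nabla\kr=0$, then $\kr$ is $\hol$-invariant, its image is $\hol$, and $M$ is
recovered from $T$ and $\kr$ as recalled in Appendix~\ref{app}.

The following splitting lemma is well known; compare \cite[Lemma 3.2]{CMS}.

\begin{lem}\label{split}
Let $\nabla T=0$, and let $TM=D_1\oplus D_2$ be an orthogonal $\nabla$-parallel
splitting with $T=T_1+T_2$, $T_i\in\Lambda^3D_i$. Then
$(M,g,T)=(M_1,g_1,T_1)\x(M_2,g_2,T_2)$. Both factors have parallel skew torsion, and
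$M$ is naturally reductive if and only if both factors are.
\end{lem}

\begin{proof}
Every $T_X$ preserves $D_1$ and $D_2$. Hence they are $\nabla^g$-parallel, and de
Rham's theorem splits $(M,g)$. For $X\in D_2$, the endomorphism $T_X$ annihilates
$T_1$, so $\nabla^g_XT_1=\nabla_XT_1=0$. Thus $T_1$ is a form on $M_1$, likewise $T_2$ is a
form on $M_2$, and $\nabla$ is the product connection.
\end{proof}

The lemma applies to $D_1=\ker T:=\{X:T_X=0\}$. Then $M_1$ has no torsion, and it is
symmetric if $M$ is naturally reductive. It therefore suffices to treat the case
$\ker T=0$.

\section{The spectrum of the torsion form}\label{sec.spec}

Let $V$ be an oriented tangent space of a $6$-manifold with parallel skew torsion.
We recall some facts on its Clifford algebra, with $v^2=-|v|^2$ \cite[Ch.~I]{LM}. It
is the algebra of all endomorphisms of a Euclidean space $S=\R^8$, on which vectors
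act skew-symmetrically. The volume element $j=e_{123456}$ is an orthogonal complex
structure. It makes $S$ a Hermitian space $\C^4$, with $\Spin(6)=\SU(S)$ and
$\Lambda^2V=\su(S)$. The group $\Spin(6)$ rotates forms by conjugation. For a $2$-form
$A$ and a $3$-form $T$ one has $A^2=A\wedge A-|A|^2$ and $T^2=|T|^2-2\sigma_T$. Hence
\eqref{bianchi} gives
\begin{equation}\label{cliff}
T^2+\sum_a r_aA_a^2=\gamma\,\mathrm{Id}_S\qquad\text{for some }\gamma\in\R .
\end{equation}

The endomorphism $T$ of $S$ is symmetric and anticommutes with $j$. Its eigenspaces
therefore satisfy $jS_\mu=S_{-\mu}$. Orthonormal bases of the $S_\mu$ with $\mu>0$,
together with a unitary basis of $S_0$, form a unitary basis $\psi_1,\dots,\psi_4$ of
$S$ such that
\[
T\psi_k=\mu_k\psi_k,\qquad \mu_k\ge0 .
\]
We call $(\mu_1,\dots,\mu_4)$ the \emph{spectrum} of $T$. A skew-Hermitian map commutes
with $T$ exactly when it preserves every $S_\mu$. For $\mu>0$, it then acts on
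$S_\mu\oplus jS_\mu$ by a real skew matrix, which has trace zero. Consequently
\begin{equation}\label{iso}
\iso(T)=\su(S_0)\oplus\bigoplus_{\mu>0}\so(S_\mu).
\end{equation}

\begin{lem}\label{key}
Up to order, the spectrum of $T$ is $(\mu,\mu,\mu,\mu)$, $(\mu,\mu,\nu,\nu)$ or
$(\mu,\nu,\nu,\nu)$, with $\mu\ne\nu$.
\end{lem}

\begin{proof}
If the value $\mu_k$ occurs only once, its summand in \eqref{iso} is $\so(1)=0$ or
$\su(1)=0$. Then $A_a\psi_k=0$ for all $a$, and \eqref{cliff} gives $\mu_k^2=\gamma$. So at
most one value occurs only once.
\end{proof}

It remains to translate the spectrum into a formula for $T$.

\begin{prop}\label{normal}
Let $\ker T=0$. In a suitable orthonormal basis of $V$, one of the following holds.

\emph{Case A,} spectrum $(\mu,\mu,\mu,\mu)$. Here $T=\alpha\,e_{135}+\alpha'e_{246}$,
$\sigma_T=0$, and $\iso(T)=\so(3)\oplus\so(3)$ preserves the two $3$-planes.

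\emph{Case B,} spectrum $(\mu,\mu,\nu,\nu)$. Here $T=e_{12}\wedge u_1+e_{34}\wedge u_2$ for a
basis $u_1,u_2$ of $\Lin(e_5,e_6)$, $\sigma_T=\langle u_1,u_2\rangle e_{1234}\ne0$, and
$\iso(T)=\Lin(e_{12},e_{34})$.

\emph{Case D,} spectrum $(\mu,\nu,\nu,\nu)$. Here
\begin{equation}\label{TD}
\begin{split}
T&=\alpha\,e_{135}+\alpha'e_{246}+\beta\,(e_{146}+e_{236}+e_{245}),\\
\sigma_T&=\beta(\beta-\alpha)(e_{1234}+e_{1256}+e_{3456})\ne0 .
\end{split}
\end{equation}
If $\nu=0$ \emph{(case D.1),} then $\alpha=-\beta=\mu/4$, $\alpha'=0$ and $\iso(T)=\su(S_0)\cong\su(3)$.
If $\nu>0$ \emph{(case D.2),} then $\iso(T)\cong\so(3)$ has the basis
\begin{equation}\label{B}
B_1=e_{35}+e_{46},\qquad B_2=e_{51}+e_{62},\qquad B_3=e_{13}+e_{24}.
\end{equation}
\end{prop}

\begin{proof}
The forms $\tau_0=e_{135}$, $\tau_1=-e_{146}$, $\tau_2=-e_{236}$, $\tau_3=-e_{245}$ are commuting
symmetric involutions of $S$ with product $1$. Forms of degree $3$ and $4$ are
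traceless, so each projection $\frac18(1\pm\tau_0)(1\pm\tau_1)(1\pm\tau_2)$ has rank one.
Hence the $(+1)$-eigenspace of $\tau_0$ has an orthonormal basis $\phi_1,\dots,\phi_4$ of
joint eigenvectors, on which $T_0=\sum b_k\tau_k$ has the eigenvalues
\[
b_0+b_1+b_2+b_3,\quad b_0+b_1-b_2-b_3,\quad b_0-b_1+b_2-b_3,\quad b_0-b_1-b_2+b_3 .
\]
The $\phi_k$ form a unitary basis of $S$, since $j$ maps them into the $(-1)$-eigenspace
of $\tau_0$. Choose the $b_k$ so that these eigenvalues are $\mu_1,\dots,\mu_4$. In the
three cases of Lemma~\ref{key} this gives, respectively,
\[
T_0=b_0\tau_0,\qquad T_0=b_0\tau_0+b_1\tau_1,\qquad T_0=b_0\tau_0+b_1(\tau_1+\tau_2+\tau_3),
\]
with $b_0=b_1$ if $\nu=0$.

The unitary map $W:\phi_k\mapsto\psi_k$ conjugates $T_0$ into $T$. Write $W=s\,e^{\theta j/2}$
with $s\in\SU(S)=\Spin(6)$. Then $s^{-1}Ts=e^{\theta j}T_0$, and $jT_0=\pm*T_0$. After a
rotation of the basis of $V$, we thus have
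\[
T=\cos\theta\;T_0\pm\sin\theta\,*T_0 .
\]
If some $\mu_k$ vanishes, we may multiply $\psi_k$ by a phase to achieve $\det W=1$, and
then $T=T_0$. Note also that $\sigma_T=0$ exactly when $T^2$ is scalar, that is, in case A.

In case A, $T\in\Lin(e_{135},e_{246})$. So $\iso(T)$ contains $\so(3)\oplus\so(3)$, and it has
dimension $6$ by \eqref{iso}.

In case B, we may assume $\mu>\nu$. If $\nu=0$, then $T=T_0$ has $e_2$ in its kernel. So
$\nu>0$, and $\dim\iso(T)=2$ by \eqref{iso}. Since $T\in\Lin(e_{135},e_{235},e_{146},e_{246})$,
renumbering the basis gives the stated form of $T$. The vectors $u_1,u_2$ are
independent because $\ker T=0$. The formula for $\sigma_T$ is immediate, and
$e_{12},e_{34}\in\iso(T)$.

In case D, write $V=\R^3\ox\R^2$ with $e_{2a-1}=x_a\ox p$ and $e_{2a}=x_a\ox q$, for
orthonormal bases $x_1,x_2,x_3$ and $p,q$. Every $\SO(3)$-invariant trilinear form on
$\R^3$ is a multiple of $\det$. So the $\SO(3)$-invariant $3$-forms on $V$ are the
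products $\det\ox\,c$, with $c$ a symmetric trilinear form on $\R^2$. The form $T_0$ is
of this kind, hence so are $*T_0$ and $T$. If $\nu=0$, then $T=T_0$ is already as
claimed. If $\nu>0$, rotate $p,q$ so that $p$ maximises $c(p,p,p)$ on the unit circle.
Then $c(p,p,q)=0$, and $T$ has the form \eqref{TD} with
\[
\alpha=c(p,p,p),\qquad\alpha'=c(q,q,q),\qquad\beta=c(p,q,q).
\]
The $B_a$ generate the action of $\SO(3)$, and for $\nu>0$ they span $\iso(T)$ by
\eqref{iso}. Finally, $T_{e_1}=\alpha e_{35}+\beta e_{46}$ and
$T_{e_2}=\alpha'e_{46}+\beta(e_{36}+e_{45})$ together contribute $(\beta^2-\alpha\beta)e_{3456}$ to
$\sigma_T$. Cyclic permutation of the $x_a$ gives the other two terms.
\end{proof}

\section{Abelian holonomy}\label{sec.ab}

The next computation serves in dimensions $3$, $5$ and $6$. Let $m\in\{1,2\}$, and let
$V$ be the orthogonal sum of the planes $P_a=\Lin(e_{2a-1},e_{2a})$, $1\le a\le m$, and
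of a space $U$ spanned by non-zero vectors $u_1,\dots,u_m$. Put
\begin{equation}\label{Tab}
\omega_a=e_{2a-1}\wedge e_{2a},\qquad T=\sum_a\omega_a\wedge u_a,\qquad\kk=\Lin(\omega_1,\dots,\omega_m).
\end{equation}
Then $2\sigma_T=\sum_{a,b}\langle u_a,u_b\rangle\,\omega_a\wedge\omega_b$, so the solutions of
\eqref{bianchi} in $\Sym^2\kk$ are
\begin{equation}\label{Rab}
\kr=\sum_{a,b}\langle u_a,u_b\rangle\,\omega_a\ox\omega_b-\sum_a\kappa_a\,\omega_a\ox\omega_a,
\qquad\kappa_a\in\R .
\end{equation}
They are all $\kk$-invariant. Let $\g=\kk\oplus V$ be the Nomizu algebra \eqref{nomizu}.

\begin{prop}\label{abelian}
Put $z_a=[e_{2a-1},e_{2a}]$. The spaces $\g_a=P_a\oplus\R z_a$ are commuting ideals of $\g$,
and $\g_a$ is the Lie algebra of $G(\kappa_a)$. Their sum $\n$ satisfies $\n+\kk=\g$. If the
$u_a$ are linearly independent, then $(T,\kr)$ is realised by exactly one naturally
reductive space, namely $\prod_aG(\kappa_a)$ with a left-invariant metric.
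\end{prop}

\begin{proof}
For $u\in U$ we have $T_u\in\kk$ and $\kr(u,\cdot)=0$. By \eqref{nomizu}, the element
$\hat u=u+T_u$ is therefore central in $\g$; such elements also underlie the
construction in \cite{St1}. Moreover $[P_1,P_2]=0$ and $z_a=\kappa_a\omega_a-\hat u_a$. As $\g$ is
spanned by $\kk$, the $P_a$ and the $\hat u$, the $\g_a$ are commuting ideals. Their brackets
\[
[e_{2a-1},e_{2a}]=z_a,\qquad[z_a,e_{2a-1}]=\kappa_ae_{2a},\qquad[e_{2a},z_a]=\kappa_ae_{2a-1}
\]
are those of $G(\kappa_a)$. The $V$-component of $z_a$ is $-u_a$, so $\n+\kk=\g$. If the $u_a$ are
independent, the sum of $\kk$ and the $\g_a$ is direct, and Lemma~\ref{ideal} applies.
\end{proof}

\section{The classification in dimensions $3$ and $4$}

\begin{thm}\label{dim3}
A naturally reductive $3$-manifold with $T\ne0$ is a space form, or a group
$G(\kappa)$ with a left-invariant metric.
\end{thm}

\begin{proof}
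Here $T=\lambda e_{123}$. If $\hol=\so(3)$, the isotropy group is transitive on tangent
planes, so the sectional curvature is constant. Otherwise $\hol\subset\R e_{12}$ in a
suitable basis, and Proposition~\ref{abelian} applies with $m=1$ and $u_1=\lambda e_3$.
\end{proof}

\begin{thm}\label{dim4}
A $4$-manifold with parallel skew torsion $T\neq0$ is a product $N^3\x\R$. It is
naturally reductive if and only if $N^3$ is.
\end{thm}

\begin{proof}
The vector $*T$ spans $\ker T$. Apply Lemma~\ref{split}.
\end{proof}

\section{The classification in dimension $5$}

The normal form of the $2$-form $*T$ shows that
\begin{equation}\label{T5}
T=(\varrho\,e_{12}+\lambda\,e_{34})\wedge e_5,\qquad\varrho,\lambda\ge0,
\end{equation}
in some orthonormal basis. The condition $\ker T=0$ means $\varrho,\lambda>0$. Then $\iso(T)$,
the centraliser of $*T$, is $\Lin(e_{12},e_{34})$ if $\varrho\ne\lambda$ (case B.1), and $\un(2)$ if
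$\varrho=\lambda$ (case B.2).

\begin{thm}[cases B.1 and B.2 -- classification]\label{dim5}
The naturally reductive $5$-manifolds with torsion \eqref{T5}, $\varrho,\lambda>0$, are:
\begin{enumerate}
\item the group $H^5$, with curvature \eqref{Rab} and $\kappa_1=\kappa_2=0$;
\item the spaces $(G(\kappa_1)\x G(\kappa_2))/L$, $L=\exp\R(\lambda z_1-\varrho z_2)$, with curvature
\eqref{Rab} and $(\kappa_1,\kappa_2)\ne(0,0)$, where $\lambda\kappa_1/(\varrho\kappa_2)\in\Q$ is required if both
$\kappa_a$ are positive;
\item for $\varrho=\lambda$, the spaces $\SU(3)/\SU(2)$ and $\widetilde{\SU}(2,1)/\SU(2)$, each with one
further parameter.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\hol$ is abelian. After a conjugation in $\U(2)$ if $\varrho=\lambda$, it lies in
$\Lin(e_{12},e_{34})$. We are then in the situation of Proposition~\ref{abelian}, with
$u_1=\varrho e_5$ and $u_2=\lambda e_5$, and we apply Lemma~\ref{ideal} to $\n=\g_1+\g_2$.

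If $\kappa_1=\kappa_2=0$, both $z_a$ are multiples of $\hat e_5$. So $\n$ is the $5$-dimensional
Heisenberg algebra and $\n\cap\kk=0$, which gives (1). Otherwise one of the commuting
ideals $\g_a$ is simple. Hence $\n=\g_1\oplus\g_2$, and $\n\cap\kk=\R(\lambda z_1-\varrho z_2)$. The curve
$t\mapsto\exp tz_a$ in $G(\kappa_a)$ is a closed embedding of $\R$ if $\kappa_a\le0$, and has period
$4\pi/\kappa_a$ if $\kappa_a>0$. So $L$ is closed exactly under the condition in (2).

If $\hol$ is not abelian, then $\varrho=\lambda$ and $\su(2)\subset\hol\subset\un(2)$. The centre of
$\un(2)$, spanned by $\omega=e_{12}+e_{34}$, acts trivially on $\Sym^2\un(2)$. Hence $\kr$ is
invariant under $\kk=\un(2)$. As $2\sigma_T=\lambda^2\omega\wedge\omega$, equation \eqref{bianchi} says that
$\kr_0=\kr-\lambda^2\omega\ox\omega$ is a K\"ahler curvature tensor on $\C^2=e_5^\perp$. Being
$\U(2)$-invariant, it has constant holomorphic sectional curvature $\kappa$, and $\kappa\neq0$
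because $\hol$ is not abelian. Conversely, every $\kappa\ne0$ gives a solution.

Again $\hat e_5=e_5+\lambda\omega$ is central in $\g$, and
\[
[X,Y]=-\kr_0(X,Y)-\lambda\,\omega(X,Y)\,\hat e_5\qquad(X,Y\in\C^2).
\]
Thus $\g/\R\hat e_5$ is the isometry algebra $\su(3)$ or $\su(2,1)$ of a complex space form.
By Levi's theorem, the ideal $\n=[\g,\g]$ maps isomorphically onto it. This ideal
contains $\su(2)$, $\C^2$ and $[e_1,e_2]$. So $\n+\kk=\g$, and $\n\cap\kk=\su(2)$ for dimension
reasons. The corresponding subgroup is compact, and Lemma~\ref{ideal} gives (3).
\end{proof}

\section{The classification in dimension $6$}

Throughout this section, $(M^6,g,T)$ has parallel skew torsion and $\ker T=0$. By
Proposition~\ref{normal}, the rank of $*\sigma_T$ is $0$, $2$ or $6$, in cases A, B and D
respectively. In particular, \emph{case C does not occur}.

\begin{thm}[case A -- with parallel skew torsion]\label{A}
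If $\sigma_T=0$, then $M$ is a product of two $3$-manifolds with parallel skew torsion.
They are naturally reductive if $M$ is.
\end{thm}

\begin{proof}
The two $3$-planes in Proposition~\ref{normal} are $\iso(T)$-invariant, so they define
parallel distributions. Apply Lemma~\ref{split}.
\end{proof}

\begin{thm}[case B -- classification]\label{Bthm}
The naturally reductive spaces with $\rk(*\sigma_T)=2$ are the groups
$G(\kappa_1)\x G(\kappa_2)$ with the left-invariant structures \eqref{Tab}, \eqref{Rab}. Here
$\kappa_1,\kappa_2\in\R$ are arbitrary, and $u_1,u_2$ is any non-orthogonal basis of a Euclidean
plane.
\end{thm}

\begin{proof}
Combine Propositions~\ref{normal} and~\ref{abelian}.
\end{proof}

This family has five parameters. The normal form in \cite{AFF} is the subfamily
$|u_1|=|u_2|$.

\begin{thm}[case D -- with parallel skew torsion]\label{D}
If $\rk(*\sigma_T)=6$, then $*\sigma_T$ is a constant multiple of the K\"ahler form of a
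$\nabla$-parallel almost Hermitian structure $J$ of class $\mathcal W_1\oplus\mathcal W_3$. In
case \emph{D.1}, $J$ is nearly K\"ahler. In case \emph{D.2}, $M$ is naturally reductive,
$\hol=\so(3)$, and
\begin{equation}\label{RD}
\kr=r\sum_{a=1}^3B_a\ox B_a,\qquad r=\beta(\alpha-\beta)\ne0 .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{TD}, the parallel form $*\sigma_T$ is a non-zero multiple of
$J=e_{12}+e_{34}+e_{56}$. From $\nabla J=0$ we get $(\nabla^g_XJ)X=-\frac12T(X,JX)$, which does not
change when $X$ is replaced by $JX$. Moreover $J$ is coclosed, since $2\sigma_T=dT$ is
closed. These two conditions define the class $\mathcal W_1\oplus\mathcal W_3$ \cite{GH}. In
case D.1, $T$ is the real part of $\alpha(e_1+ie_2)\wedge(e_3+ie_4)\wedge(e_5+ie_6)$. So
$T(X,JX)=0$, and $J$ is nearly K\"ahler.

In case D.2 we have $B_1\wedge B_1=-2e_{3456}$ and $B_1\wedge B_2=e_{3562}+e_{4651}$, and
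cyclically. The six products $B_a\wedge B_b$, $a\le b$, have no monomial in common, so they
are linearly independent. Hence \eqref{RD} is the only solution of \eqref{bianchi} in
$\Sym^2\iso(T)$. Thus $T$ determines $\kr$ at every point. Parallel transport preserves
$T$, so it preserves $\kr$; this way of deducing $\nabla\kr=0$ is due to Cleyton and Swann
\cite{CS}. Finally, $\hol$ is the image $\so(3)$ of $\kr$.
\end{proof}

\begin{thm}[case D.2 -- classification]\label{D2}
For all $\alpha,\alpha',\beta$ with $\beta(\alpha-\beta)\ne0$, there is exactly one naturally reductive
space with torsion \eqref{TD} and curvature \eqref{RD}. It is the following group $N$
with a left-invariant metric, where $\delta=\alpha'^2-4\beta(\alpha-2\beta)$ and $\varepsilon^2=0$:
\[
\begin{array}{|l|l|l|}\hline
\text{parameters}&I&N,\text{ with Lie algebra }\so(3)\ox I\\ \hline
\alpha\ne2\beta,\ \delta>0&\R\x\R&S^3\x S^3\\
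\alpha\ne2\beta,\ \delta<0&\C&\SL(2,\C)\\
\alpha\ne2\beta,\ \delta=0&\R[\varepsilon]&S^3\ltimes\R^3\\
\alpha=2\beta,\ \alpha'\ne0&\R\x\R\varepsilon&S^3\x\R^3\\
\alpha=2\beta,\ \alpha'=0&t\R[t]/(t^3)&\text{nilpotent, }[(v,w),(v',w')]=(0,v\x v')\\ \hline
\end{array}
\]
\end{thm}

\begin{proof}
We keep the notation $V=\R^3\ox\R^2$ and $T=\det\ox\,c$. Take $\kk=\so(3)$. The element $B_a$
acts by $y\ox v\mapsto(x_a\x y)\ox v$, and we write it as $x_a\ox1$. Then
$\g=\R^3\ox\mathcal A$ with $\mathcal A=\R1\oplus\R^2$, and \eqref{nomizu} reads
\[
[x\ox f,\,y\ox f']=(x\x y)\ox ff'
\]
for the commutative product on $\mathcal A$ that has unit $1$ and satisfies
$vw=-r\langle v,w\rangle1-c(v,w,\cdot)$ for $v,w\in\R^2$. For orthonormal $x,y$, the Jacobi
identity for $x\ox f$, $y\ox f'$, $x\ox f''$ gives $(ff')f''=(f'f'')f$. So $\mathcal A$ is
associative. We have
\[
pq=-\beta q,\qquad q^2=-r-\beta p-\alpha'q .
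\]
As $\beta\ne0$, the elements $1,q,q^2$ form a basis, and $q^3=(\beta^2-r)q-\alpha'q^2$. Therefore
\[
\mathcal A=\R[t]/(tQ),\qquad Q=t^2+\alpha't+\beta(\alpha-2\beta).
\]
The ideal $I=(t)$ is a complement of $\R1$. So $\n=\so(3)\ox I$ is an ideal of $\g$
complementary to $\kk$. By Lemma~\ref{ideal}, the space exists and equals $N$.

If $Q(0)\ne0$, the Chinese remainder theorem gives $I\cong\R[t]/(Q)$, and $\delta$ is the
discriminant of $Q$. This yields the first three rows. If $Q(0)=0$, then
$tQ=t^2(t+\alpha')$, which yields the last two.
\end{proof}

The remaining statement is a special case of Butruille's theorem \cite{Bu}. Equation
\eqref{cliff} gives a direct proof. For the holonomy algebras that occur, compare
\cite{MS24}.

\begin{thm}[case D.1 -- classification]\label{D1}
Up to scale, the naturally reductive spaces in case \emph{D.1} are the nearly K\"ahler
$3$-symmetric spaces $S^6$, $S^3\x S^3$, $\CP^3$ and $F(1,2)$.
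\end{thm}

\begin{proof}
The $3$-symmetric spaces $G_2/\SU(3)$, $\SU(2)^3/\SU(2)$, $\SO(5)/\U(2)$ and $\SU(3)/T^2$,
with their Killing metrics, are naturally reductive with non-zero torsion of type
$(3,0)+(0,3)$ \cite{Gr}. So they belong to case D.1, and they are pairwise
non-diffeomorphic. It suffices to show that there are at most four spaces.

After scaling, Proposition~\ref{normal} fixes $T$. The holonomy algebra $\h$ lies in
$\su(S_0)=\su(3)$. Evaluating \eqref{cliff} on $\psi_1$ gives $\gamma=\mu^2>0$, and hence
\begin{equation}\label{nk}
\sum_ar_aA_a^2=\mu^2\,\mathrm{Id}\qquad\text{on }S_0=\C^3 .
\end{equation}
Thus $\h$ annihilates no non-zero vector of $\C^3$. Also $\dim\h\ne1$, since the square of
a traceless $3\x3$ matrix is never a non-zero scalar. Up to conjugation, the
subalgebras of $\su(3)$ of dimension at least $2$ are the diagonal torus $\mathfrak t^2$,
$\su(2)$, $\un(2)$, $\so(3)$ and $\su(3)$. As $\su(2)$ annihilates a vector, four remain.

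For each of them, \eqref{nk} determines the invariant tensor $\kr\in\Sym^2\h$. If $\h$ is
simple, $\kr$ is a multiple of the Casimir tensor. For $\un(2)$ there are two
coefficients: the invariant line in $\C^3$ fixes that of the centre, and the invariant
plane then fixes that of $\su(2)$. For $\mathfrak t^2$, the tensor $\kr$ is a quadratic form on
the dual plane, and \eqref{nk} prescribes its values on three pairwise independent
weights. Since $T$ and $\kr$ determine $M$, the proof is complete.
\end{proof}

Theorem~\ref{main} follows by splitting off $\ker T$ with Lemma~\ref{split} and applying
Theorems~\ref{dim3}, \ref{dim4}, \ref{dim5} and \ref{A}--\ref{D1}.

\section{Explicit realisation of non-homogeneous examples}\label{sec.exa}

We show that $\nabla\kr=0$ cannot be dropped from Theorem~\ref{Bthm}, nor from case B.1
of Theorem~\ref{dim5}. The examples are principal bundles of the kind studied in
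\cite{CMS}.

For $a=1,2$, let $(\Sigma_a,g_a)$ be $\R^2$ with a complete metric, of Gaussian curvature $K_a$
and area form $\omega_a=d\theta_a$. Let $u_1,u_2$ span a Euclidean space $U$ with coordinate $w$.
On $M=\Sigma_1\x\Sigma_2\x U$, put
\[
\eta=dw+\theta_1u_1+\theta_2u_2,\qquad g=g_1+g_2+|\eta|^2 .
\]
This metric is complete. The projections and $\eta$ identify $TM$ with
$T\Sigma_1\oplus T\Sigma_2\oplus U$. Let $\nabla^0$ be the sum of the two pulled-back Levi-Civita
connections and the trivial connection. Its torsion is $d\eta=\sum_a\omega_a\ox u_a$. Hence
the metric connection
\[
\nabla=\nabla^0+\sum_a\langle\eta,u_a\rangle\ox\omega_a
\]
has the skew torsion $T=\sum_a\omega_a\wedge u_a$. It preserves each $\omega_a$ and $u_a$, so
$\nabla T=0$. All torsion forms of cases B and B.1 arise in this way.

The curvature of $\nabla$ is \eqref{Rab}, with the \emph{functions} $K_a$ in place of $\kappa_a$.
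The scalar curvature of $g$ differs from $2(K_1+K_2)$ by a constant. So $M$ is not
homogeneous unless $K_1$ and $K_2$ are constant. In particular, abelian holonomy makes
$\kr$ invariant at each point but need not make it parallel, contrary to
\cite[Prop.~2.2(3)]{AFF}.

\appendix
\section{The Nomizu construction}\label{app}

Let $V$ be a Euclidean space, $T\in\Lambda^3V$, and $\kk\subset\iso(T)$ a subalgebra. Let
$\kr=\sum r_aA_a\ox A_a\in\Sym^2\kk$ be a $\kk$-invariant solution of \eqref{bianchi}. Then
\begin{equation}\label{nomizu}
[A+X,B+Y]=\big([A,B]-\kr(X,Y)\big)+\big(AY-BX-T(X,Y)\big)
\end{equation}
is a Lie bracket on $\g=\kk\oplus V$. Indeed, if one argument lies in $\kk$, the Jacobi
identity follows from the invariance of $T$ and $\kr$. For $X,Y,Z\in V$, its
$V$-component is the Bianchi identity, and its $\kk$-component is
\[
\cyc\kr(T(X,Y),Z)=-\sum_ar_a\Big(\cyc T(X,Y,A_aZ)\Big)A_a=0 .
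\]

Let $G$ be the simply connected group with Lie algebra $\g$, and $K$ the connected
subgroup with Lie algebra $\kk$. We use the following classical fact
\cite{No,AS,TV}. \emph{A naturally reductive space with torsion $T$ and curvature $\kr$
at some point exists if and only if $K$ is closed in $G$. It is then $G/K$, with the
invariant metric and the canonical connection defined by $V$.} Any $\kk$ as above may
be used here. For if such a space $M$ exists, $\g$ is a transitive subalgebra of the Lie
algebra of its $\nabla$-preserving isometries. So $G$ acts transitively on $M$, and the
isotropy group is connected because $M$ is simply connected.

\begin{lem}\label{ideal}
Let $\n$ be an ideal of $\g$ with $\n+\kk=\g$. Let $N$ be its simply connected group, and
$L\subset N$ the connected subgroup with Lie algebra $\n\cap\kk$. Then $(T,\kr)$ is realised by
a naturally reductive space if and only if $L$ is closed. This space is unique, and it
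is $N/L$ with an $N$-invariant metric.
\end{lem}

\begin{proof}
Since $\kk\subset\so(V)$ has an invariant scalar product, $\kk=(\n\cap\kk)\oplus\kk'$ for an ideal
$\kk'$ of $\kk$. Then $\g=\n\rtimes\kk'$ and $G=N\rtimes K'$, with $K'$ simply connected. The subgroup
$K$ is the subset $L\x K'$. So $K$ is closed if and only if $L$ is, and then $G/K=N/L$.
\end{proof}

\end{document}
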